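\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\sm}{\mathrm{sm}}
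\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Tails of stable resolutions of plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hassett asked which stable curves occur as tails in the stable resolution of a given plane curve singularity, and constructed an irreducible family of tails for the cusps of type $y^a=x^b$. In characteristic zero we show that his family contains all tails if the multiplicity is at most three. In multiplicity at least four it fails to do so for all but finitely many $(a,b)$, and the number of components of the variety of tails of a general cusp tends to infinity. In every residue characteristic $p\geq5$ we find tails, and stable reductions of smooth plane curves, which occur in mixed but not in equal characteristic. Finally, the dual graphs of tails of ordinary multiple points, and of stable reductions of smooth plane curves, satisfy Mn\"ev universality.
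\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Wewers \cite{Wew} has shown that every smoothing of an ordinary cusp is resolved by one weighted blow-up, whose exceptional curve is a semistable Weierstrass cubic. So the tails of an ordinary cusp form a single irreducible family, with the same description in all characteristics. For plane quartics with non-hyperelliptic reduction no other singularity has to be resolved \cite{SSW}.

In this article we study the tails of the singularities which appear in higher degree. Among the cusps $y^a=x^b$ in characteristic zero we determine, up to finitely many cases, those for which the weighted blow-up accounts for all tails. We then show that, in general, the set of tails depends on the arithmetic of the ground field.

\subsection{The variety of tails}\label{subsec:tails}

Let $k$ be an algebraically closed field of characteristic $p\geq0$. By a \emph{valued field} we mean a complete discretely valued field $(K,v)$ with residue field $k$. Let $C$ be a reduced plane curve singularity over $k$, not a node, with $r$ branches and delta invariant $\delta$. A \emph{smoothing} of $C$ is a flat curve over $\OO_K$ with smooth generic fiber, together with a point at which the special fiber is formally isomorphic to $C$.

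After a finite extension of $K$, a smoothing has a unique stable resolution (\cite{Tem}, \cite[\S1.1]{Wew}). It separates and normalizes the branches, and attaches them by $r$ nodes to a stable $r$-marked curve of genus $\delta-r+1$, the \emph{tail}. The tail depends only on the completed local ring of the smoothing. We write
\[
\T_k(C)\subset\Mb_{\delta-r+1,r}(k)
\]
for the set of tails of smoothings over valued fields of equal characteristic. If $p>0$, we write $\T_{W(k)}(C)$ for the set of tails over valued fields of characteristic zero. The problem of describing $\T_k(C)$, for $p=0$, was posed by Hassett \cite{Has}.

\subsection{Higher cusps}\label{subsec:cusps}

Let $2\leq a<b$ be coprime integers, not divisible by $p$. A \emph{cusp of type $(a,b)$} is a singularity with equation
\[
y^a-x^b+\sum_{ai+bj>ab}c_{ij}x^iy^j=0.
\]
For $p=0$ these are the branches with one Puiseux pair; they include all singular branches of multiplicity at most three. We call the cusp \emph{general} if the coefficients $c_{ij}$ are general (see \S\ref{subsec:versal}). Put
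\[
\delta:=\frac{(a-1)(b-1)}2,\qquad
\tau:=\frac{(a+1)(b+1)}2-\Big\lfloor\frac ba\Big\rfloor-3.
\]
The analogues of the Weierstrass cubics are the curves
\begin{equation}\label{eq:Cab}
y^a-x^b+\sum_{ai+bj<ab}\sigma_{ij}x^iy^j=0,
\end{equation}
completed by one marked point at infinity. Let $\Hc_{a,b}\subset\Mb_{\delta,1}$ be the closure of the locus of smooth curves of this form. It is irreducible of dimension $\tau-1$, and Hassett showed that it consists of tails.

Our first main result says when there are no others.

\begin{theorem}\label{thm:cusps}
Let $p=0$, and let $C$ be a cusp of type $(a,b)$.
\begin{enumerate}
\item The variety $\Hc_{a,b}$ is an irreducible component of $\T_k(C)$. All components have dimension at least $\tau-1$, with equality if $C$ is general.
\item If $a\leq3$, then $\T_k(C)=\Hc_{a,b}$.
\item If $a=4$ and $b\geq9$, or if $a\geq5$ and $b\geq45$, then $\T_k(C)$ is reducible. For general $C$ the number of components is at least $\lfloor b/4\rfloor$ in the first case, and at least $1+\lfloor(b+5)/50\rfloor$ in the second.
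\end{enumerate}
\end{theorem}

Thus, with finitely many possible exceptions $(a,b)$, the variety of tails of a cusp is irreducible if and only if its multiplicity is at most three.

For $p\geq5$, a smoothing of a cusp of multiplicity three is a tame cover of a disc. One might therefore expect (ii) to remain true. It does not, and the set of tails even depends on the characteristic of $K$.

\begin{theorem}\label{thm:mixed}
Let $p\geq5$. Let $b$ be sufficiently large, with $3\nmid b$ and $p\nmid b(2b-1)$, and let $C$ be a general cusp of type $(3,b)$. Then
\[
\dim\T_k(C)=\tau-1,\qquad \dim\T_{W(k)}(C)=\tau.
\]
\end{theorem}

\begin{corollary}\label{cor:mixed}
Let $p\geq5$. For every sufficiently large $d$ there is a stable curve over $k$ which is the stable reduction of a smooth plane curve of degree $d$ over a valued field of characteristic zero, but of no smooth plane curve over a valued field of characteristic $p$.
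\end{corollary}

\subsection{Multiple points and plane curves}

For ordinary multiple points, and for plane curves of large degree, already the question which dual graphs occur contains the solvability of arbitrary polynomial equations.

\begin{theorem}\label{thm:universal}
Let $Y$ be a scheme of finite type over $\ZZ$. There are an integer $d$ and stable graphs $\Gamma,\Gamma'$, with all vertices of genus zero, with the following property. For every algebraically closed field $k$, every valued field $K$ with residue field $k$, and every ordinary $(d+1)$-fold point $C$ over $k$, the following are equivalent.
\begin{enumerate}[(a)]
\item $Y(k)\neq\emptyset$.
\item $\Gamma$ is the dual graph of the stable reduction of a smooth plane curve of degree $d$ over a finite extension of $K$.
\item $\Gamma'$ is the dual graph of the tail of a smoothing of $C$ over a finite extension of $K$.
\end{enumerate}
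\end{theorem}

Taking $Y=\Spec\ZZ/n$ or $Y=\Spec\ZZ[1/n]$, we see that every finite or cofinite set of primes is exactly the set of primes at which some reduction type of smooth plane curves occurs.

\subsection{Relation with earlier work, and open cases}

The inclusion $\Hc_{a,b}\subset\T_k(C)$ is due to Hassett \cite{Has}, and is closely related to Pinkham's deformations of negative weight \cite{Pin}. The complete descriptions of varieties of tails that we know of concern simple singularities; see \cite{Has,Fed,CML} and the survey \cite{CM}. Our blow-up computation follows \cite[\S3]{Wew}, and the choice of coordinates by the maximum principle in \S\ref{subsec:ordinary} is the method of \cite[\S4]{Wew}.

The additional components come from equisingular families of curves \eqref{eq:Cab} whose dimension is larger than expected. Such families are a classical subject \cite{GLS}, and Pham \cite{Pha} observed that the adjacencies of a singularity can depend on its moduli. Our examples are variants of the well-known curves $(y-x^m)^2=y^{2m}$, which are used in \cite{DeV} to construct stable limits of plane curves. The new point is Proposition \ref{prop:extra}: a superabundant family produces a large family of tails for \emph{every} cusp of the given type. In multiplicity three we use the Wronskian of the polynomial $abc$ inequality \cite{Sto}, and the familiar failure of this inequality for $p$th powers.

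Cartwright \cite{Car} proved Mn\"ev universality for the problem of lifting a given divisor of rank two on a graph. In Theorem \ref{thm:universal} no divisor is given, so the plane model has to be recovered from the graph alone. Once this is done, the end of the argument is similar to his.

Theorem \ref{thm:cusps} does not decide irreducibility for $(4,5)$, $(4,7)$ and $5\leq a<b\leq44$. Our method settles some of these pairs (Remark \ref{rem:small}), but we have not determined the exact list of exceptions.

\subsection*{Structure of the paper}

Section \ref{sec:blowup} describes the weighted blow-up of a cusp of type $(a,b)$. In Section \ref{sec:families} we carry it out over a base of higher dimension, which gives Theorem \ref{thm:cusps} (i) and the criterion for additional components. Section \ref{sec:three} treats multiplicity three, including Theorem \ref{thm:mixed} and its corollary, and Section \ref{sec:four} treats higher multiplicity. Section \ref{sec:universal}, which is independent of the others, contains the proof of Theorem \ref{thm:universal}.

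\subsection*{Conventions}

We replace $K$ by finite extensions without further notice. The letter $\Lambda$ stands for $k$ or, if $p>0$, for $W(k)$. When studying $\T_\Lambda(C)$ we regard $\OO_K$ as a flat $\Lambda$-algebra. A node with completed local ring $R[[r,r']]/(rr'-q)$ has \emph{parameter} $q$; for $R=\OO_K$ its \emph{thickness} is $v(q)$. For $p\neq2$, a singularity of type $\rA_n$ is one with equation $\eta^2=\xi^{n+1}$.

Tails can be computed in stages. Suppose that a modification of a smoothing has a reduced exceptional curve $D$ of multiplicity one, which meets the normalized branches in nodes. Then the tail is obtained by resolving the non-nodal singular points of $D$, and contracting the rational components with fewer than three special points.

\section{The weighted blow-up of a cusp}\label{sec:blowup}

This section extends the blow-up of \cite{Wew} to cusps of type $(a,b)$. The exceptional curve need not be semistable, but under a mild condition it survives in the tail.

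\subsection{The exceptional curves}

Let
\[
I:=\{(i,j)\mid 0\leq i\leq b-2,\ 0\leq j\leq a-2,\ ai+bj<ab\},\qquad w_{ij}:=ab-ai-bj.
\]
Let $S$ be the affine space over $\Lambda$ with coordinates indexed by $I$. The group $\GG_m$ acts on $S$ with weights $w_{ij}$. For $\sigma\in S$ put
\[
F_\sigma:=y^a-x^b+\sum_{(i,j)\in I}\sigma_{ij}x^iy^j,
\]
and let $D_\sigma$ be the affine curve $F_\sigma=0$. It is integral, with one place at infinity. The monomials $x^iy^j$ with $j<a$ form a basis of its coordinate ring, and have the distinct pole orders $ai+bj$. Adding a smooth marked point at infinity, we obtain a curve $\bar D_\sigma$ of arithmetic genus $\delta$.

Let $\U$ be the group of substitutions $x\leftarrow x+\beta$, $y\leftarrow y+\gamma(x)$ with $\deg\gamma<b/a$.

\begin{lemma}\label{lem:normalform}
\begin{enumerate}
\item The set $I$ has $\tau$ elements.
\item Every polynomial \eqref{eq:Cab} is equivalent under $\U$ to exactly one $F_\sigma$.
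\item We have $D_\sigma\cong D_{\sigma'}$ if and only if $\sigma'\in\GG_m\cdot\sigma$. In particular, $\dim\Hc_{a,b}=\tau-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $(a+1)(b+1)/2-1$ monomials with $ai+bj<ab$. Those not indexed by $I$ are $x^{b-1}$ and the $x^iy^{a-1}$ with $i<b/a$. This proves (i). Since $p\nmid ab$, there is a unique element of $\U$ which removes these monomials, whence (ii). An isomorphism preserves pole orders, so it is the composition of an element of $\U$ and a scaling $x\leftarrow\lambda^ax$, $y\leftarrow\lambda^by$. Now (iii) follows from (ii).
\end{proof}

\subsection{A versal family}\label{subsec:versal}

Fix a large integer $d$. Let $V^+$ be the affine space over $\Lambda$ with coordinates $c_{ij}$, where $ai+bj>ab$ and $i+j\leq d$, and put $V:=S\times V^+$. For $(s,c)\in V$ let $X_{s,c}$ be the projective plane curve of degree $d$ with affine equation
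\[
f_{s,c}:=F_s+\sum c_{ij}x^iy^j=0.
\]
Let $V^\circ\subset V_k^+$ be the open set of those $c$ for which $X_c:=X_{0,c}$ is smooth away from the origin. We denote by $C_c$ its singularity at the origin, and by $\tilde X_c$ its normalization.

We take $d$ so large that $\tilde X_c$ has genus $>\delta$, and that every cusp of type $(a,b)$ is isomorphic to some $C_c$ with $c\in V^\circ(k)$. The latter is possible by finite determinacy and Bertini's theorem. A statement holds for a \emph{general} cusp if it holds for $C_c$ whenever $c$ lies in some dense open subset of $V^\circ$.

The monomials $x^iy^j$ with $i\leq b-2$ and $j\leq a-2$ span the Milnor algebra of $C_c$. Hence our family is a versal deformation of $C_c$. Every smoothing of $C_c$ is therefore formally isomorphic to one given by a point of $V(\OO_K)$ with reduction $(0,c)$ and smooth generic fiber.

\subsection{The blow-up}

Let $f=f_{s,\tilde c}$ be such a smoothing. Then $s\neq0$, because the generic fiber is smooth. Put
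\begin{equation}\label{eq:t}
t:=\min_{(i,j)\in I}\frac{v(s_{ij})}{w_{ij}}>0,
\end{equation}
choose $\Pi$ with $v(\Pi)=t$, and let $\sigma\in S(k)\setminus\{0\}$ be the reduction of $(\Pi^{-w_{ij}}s_{ij})$.

\begin{proposition}\label{prop:blowup}
The blow-up of $(\Pi,x,y)$ with weights $(1,a,b)$ has exceptional curve $\bar D_\sigma$. It meets $\tilde X_c$ in a node of thickness $t$, located at the point at infinity.
\end{proposition}

\begin{proof}
For a point of the generic fiber which reduces to the origin, put $\rho:=\min(v(x)/a,v(y)/b)$. The locus $\rho\geq t$ has the equation $\Pi^{-ab}f(\Pi^ax,\Pi^by)$, whose reduction is $F_\sigma$.

If $\rho<t$, all terms of $f$ other than $y^a$ and $x^b$ have valuation $>ab\rho$. Hence $v(x)=a\rho$, $v(y)=b\rho$, and $u:=y^a/x^b$ reduces to $1$. Choose integers with $\mu a+\nu b=1$, and put $r:=x^\mu y^\nu$ and $r':=\Pi/r$. Then $x=r^au^{-\nu}$ and $y=r^bu^\mu$, so that
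\[
x^{-b}f\equiv u-1\pmod{(r,r')}
\]
in $\OO_K[u^{\pm1},r,r']/(rr'-\Pi)$. We can thus solve for $u$ as a power series in $r,r'$. The locus $\rho<t$ is therefore the formal fiber of a single point, with completed local ring $\OO_K[[r,r']]/(rr'-\Pi)$.
\end{proof}

Since $\delta>0$, the curve $\bar D_\sigma$ is not a smooth rational curve. So it is contracted in the tail only in the situation excluded by the following condition.

\begin{cond}\label{cond:root}
There is no $\sigma\in S(k)\setminus\{0\}$ such that $D_\sigma$ is rational and has only one singular point, this point being unibranch.
\end{cond}

We call the component of a tail which carries the marked point its \emph{root}.

\begin{corollary}\label{cor:root}
Assume Condition \ref{cond:root}.
\begin{enumerate}
\item The root of the tail of $f$ is birational to $D_\sigma$, and the node attaching it to $\tilde X_c$ has thickness $t$.
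\item The smooth tails of $C_c$ are exactly the smooth curves $\bar D_\sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is now clear, and it shows that the tail is smooth if and only if $D_\sigma$ is. Every $\sigma\neq0$ comes from a smoothing: take $s_{ij}=\Pi^{w_{ij}}\tilde\sigma_{ij}$, for sufficiently general lifts $\tilde\sigma$, $\tilde c$ of $\sigma$, $c$.
\end{proof}

To verify the condition for $a=3$, write $F_\sigma=y^3+A(x)y+B(x)$. Here $\deg A<2b/3$ and $\deg B=b$, and $\tau=b+\lfloor2b/3\rfloor$. The polynomials
\[
\Delta:=4A^3+27B^2,\qquad \Omega:=3A'B-2AB'
\]
satisfy
\begin{equation}\label{eq:wronskian}
A\Delta'-3A'\Delta=-27B\Omega,\qquad \deg\Delta=2b,\qquad \deg\Omega\leq\tau-1.
\end{equation}

\begin{lemma}\label{lem:cond}
Condition \ref{cond:root} holds if $p=0$. It also holds if $a=3$, $p\geq5$ and $p\nmid b(2b-1)$.
\end{lemma}

\begin{proof}
Suppose that $D_\sigma$ is rational, and that its only singular point is unibranch. We have to show that $\sigma=0$.

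Let $p=0$. The normalization $\AA^1\to D_\sigma$ is bijective. By the theorem of Lin and Zaidenberg \cite{LZ}, an affine plane curve with this property is isomorphic to a curve $y^m=x^n$ with $m,n$ coprime. Comparing the semigroups of pole orders gives $\{m,n\}=\{a,b\}$. So $\sigma=0$ by Lemma \ref{lem:normalform} (iii).

In the second case, let $x_0$ be the $x$-coordinate of the singular point, and $e\in\{2,3\}$ the ramification index of $x$ on its branch. Since the ramification is tame,
\[
\ord_{x_0}\Delta=2\delta+e-1=2b+e-3.
\]
If $e=2$, the cubic $F_\sigma(x_0,y)$ has a double and a simple root, so $A(x_0)B(x_0)\neq0$. By \eqref{eq:wronskian}, $\ord_{x_0}\Omega\geq2b-2>\tau-1$. Hence $\Omega=0$ and $A\Delta'=3A'\Delta$. This forces $p\mid\ord_{x_0}\Delta=2b-1$, a contradiction.

If $e=3$, the three roots $y$ are conjugate Puiseux series in $x-x_0$ with sum zero. So their common order $\frac13\ord_{x_0}B$ is not an integer. It follows that $3\ord_{x_0}A>2\ord_{x_0}B=\ord_{x_0}\Delta=2b$. Thus $A=0$ and $B=-(x-x_0)^b$, and $\sigma=0$.
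\end{proof}

\section{Families of tails}\label{sec:families}

Throughout this section we assume Condition \ref{cond:root}. The locus where a given node persists in a family of stable curves is cut out by one equation. We apply this first to the node which attaches the tail, and then to a node inside the tail.

\subsection{The graph of the moduli map}\label{subsec:graph}

Let $g:=(d-1)(d-2)/2$. Let $V^\sm\subset V$ be the open set where $X_{s,c}$ is smooth and, if $\Lambda=W(k)$, where $p$ is invertible. Let
\[
Z\subset V\times\Mb_g
\]
be the closure of the graph of the map from $V^\sm$ to the coarse moduli space. It is integral, projective over $V$, and of dimension
\begin{equation}\label{eq:N}
N:=\tau+\dim V^\circ+\dim\Lambda.
\end{equation}
An \emph{arc} in a scheme over $V$ is a $\Lambda$-morphism from some $\Spec\OO_K$ which sends the closed point to a $k$-point, its \emph{center}, and the generic point to a point over $V^\sm$.

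Given a nonzero element of a noetherian local domain of positive dimension, there is a one-dimensional quotient domain in which it remains nonzero. Normalizing and completing, we see that every $k$-point of $Z$ is the center of an arc. So for $c\in V^\circ(k)$ the fiber $Z_c$ of $Z$ over $(0,c)$ consists of the curves $\tilde X_c\cup T$ with $T\in\T_\Lambda(C_c)$. The gluing morphism $T\mapsto\tilde X_c\cup T$ is finite, and it is injective because $\tilde X_c$ has genus $>\delta$. Hence $\T_\Lambda(C_c)$ is closed and homeomorphic to $Z_c$. We identify the two.

Fix $z\in Z_c(k)$, and let $R_0$ be the quotient of $\widehat\OO_{Z,z}$ by a minimal prime. The stack of stable curves has a finite cover by a scheme \cite[Theorem 2.7]{EHKV}. Therefore, over the normalization $R$ of $R_0$ in a suitable finite extension of its fraction field, the generic plane curve extends to a stable curve. The ring $R$ is a complete normal local domain of dimension $N$, finite over $R_0$. We call it a \emph{chart} at $z$. A chart may be enlarged by a further finite extension, and every arc with center $z$ lifts to some chart.

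\begin{lemma}\label{lem:divide}
Let $R$ be a chart, and let $h_1,h_2\in R$ with $h_2\neq0$. If $v(h_1)\geq v(h_2)$ on every arc in $\Spec R$, then $h_2$ divides $h_1$.
\end{lemma}

\begin{proof}
Otherwise $h_1/h_2$ is not integral over $R$. Then $\m_R$ and $h_2/h_1$ generate a proper ideal of $R[h_2/h_1]$, with residue field $k$. An arc with this center, on which $h_1h_2$ does not vanish, has $v(h_2)>v(h_1)$.
\end{proof}

Let $q\in\m_R$ be the parameter of the node which attaches the tail to $\tilde X_c$. By Corollary \ref{cor:root}, on every arc $v(q)$ is the number $t$ of \eqref{eq:t}. So the lemma gives
\begin{equation}\label{eq:sigma}
s_{ij}=q^{w_{ij}}\sigma_{ij},\qquad\text{with }\sigma_{ij}\in R.
\end{equation}

\begin{proposition}\label{prop:dimension}
\begin{enumerate}
\item For general $c$ we have $\dim Z_c\leq\tau-1+\dim\Lambda$.
\item If $\Lambda=k$, then for every $c\in V^\circ(k)$ all components of $Z_c$ have dimension at least $\tau-1$, and $\Hc_{a,b}$ is one of them.
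\end{enumerate}
\end{proposition}

\begin{proof}
The preimage of $\{0\}\times V^+$ in $Z$ has dimension at most $N-1$, which gives (i). Let $\Lambda=k$. By \eqref{eq:sigma}, the closed subset of $\Spec R$ on which $q$ vanishes and the coordinates of $V^+$ take the value $c$ maps to $Z_c$. Its dimension is at least $N-1-\dim V^\circ=\tau-1$. So $Z_c$ has dimension at least $\tau-1$ at every point $z$. Finally, the smooth tails form an open subset of $Z_c$, whose closure is $\Hc_{a,b}$ by Corollary \ref{cor:root} (ii).
\end{proof}

Together with Lemma \ref{lem:cond}, this proves Theorem \ref{thm:cusps} (i).

\subsection{Superabundant families}

A singular point of type $\rA_n$ is expected to impose $n$ conditions on $D_\sigma$. If it imposes fewer, we obtain new tails.

\begin{proposition}\label{prop:extra}
Let $p\neq2$ and $n\geq2$. Let $\Sigma\subset S_k\setminus\{0\}$ be an irreducible constructible set such that, for $\sigma\in\Sigma$, the curve $D_\sigma$ has one point of type $\rA_n$ and otherwise at most nodes. Assume that
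\begin{equation}\label{eq:super}
\dim\Sigma+n>\tau+\dim\Lambda.
\end{equation}
Then there is an irreducible closed subset $E_n\subset Z$ of dimension $N-1$, lying over $\{0\}\times V^+$, with the following properties.
\begin{enumerate}
\item For every $c\in V^\circ(k)$, the set $E_n\cap Z_c$ is nonempty and consists of singular tails.
\item Over some extension of the function field of $E_n$ there is a curve $D_\sigma$ with a point of type $\rA_n$.
\item If the curves in $\Sigma$ have no nodes, then the root of the tail at the generic point of $E_n$ has geometric genus $\delta-\lfloor(n+1)/2\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a dimension count.} Versality is an open condition. So there is an open neighborhood $V'$ of $\{0\}\times V^\circ$ in $V$ over which our family has isolated singularities and is versal at each of them. Let $Y\subset V'$ be the locus of curves with a point of type $\rA_n$.

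The deformations of $\rA_n$ have the form $\eta^2=h(\xi)$, with $h$ monic of degree $n+1$, and the singularity persists where all roots of $h$ coincide. In the miniversal deformation this locus is a point in $n$-space if $p\nmid n+1$, and a curve in $(n+1)$-space otherwise. Hence $Y$ has codimension at least $n$ in each fiber of $V'\to\Spec\Lambda$.

Consider the morphism
\[
\tilde V:=\AA^1\times S\times V^+\to V,\qquad (q,\sigma,c)\mapsto((q^{w_{ij}}\sigma_{ij}),c).
\]
On $\{q\neq0\}$ it is a trivial $\GG_m$-bundle. Let $\tilde Y\subset\tilde V$ be the closure of the preimage of $Y$ in $\{q\neq0\}$. Then $\tilde Y\cap\{q=0\}$ has dimension at most $N-n$, and it is stable under the action of $\GG_m$ on $S$. By \eqref{eq:N} and \eqref{eq:super}, the dimension of $\Sigma\times V^\circ$ exceeds $N-n$. So for general $(\sigma_0,c)\in\Sigma\times V^\circ$ we have
\[
(0,\sigma_0,c)\notin\tilde Y.
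\]

Fix such a pair, and choose a smoothing of $C_c$ with exceptional curve $\bar D_{\sigma_0}$. It defines an arc in $Z$, with center $z$, which we lift to a chart $R$. By \eqref{eq:sigma} the map $\Spec R\to V$ lifts to $\tilde V$. After multiplying $q$ by a unit, the closed point maps to $(0,\sigma_0,c)$. As $\tilde Y$ is closed, \emph{the image of $\Spec R$ does not meet $\tilde Y$}.

\smallskip
\emph{Step 2: the second node.} The polynomial
\[
F:=q^{-ab}f(q^ax,q^by)\in R[x,y],
\]
where $f$ is the equation of our family over $R$, reduces to $F_{\sigma_0}$. By the Morse lemma with parameters and Weierstrass preparation, the completed local ring of $F=0$ at the point of type $\rA_n$ is $R[[\xi,\eta]]/(\eta^2-h(\xi))$, with $h$ monic of degree $n+1$. Enlarging $R$, we may assume that $h=\prod_{i=0}^n(\xi-\xi_i)$, with $\xi_i\in\m_R$.

Let $q'\in\m_R$ be the parameter of a node which joins the root to another component of the tail at $z$. We claim that
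\begin{equation}\label{eq:claim}
q'\text{ divides }\xi_i-\xi_j\quad\text{for all }i,j.
\end{equation}
Take any arc in $\Spec R$, and put $\rho:=\min v(\xi_i-\xi_j)$. Over the annulus $0<v(\xi-\xi_0)<\rho$, the curve $\eta^2=h$ consists of one annulus of thickness $\rho/2$ if $n$ is even, and of two annuli of thickness $\rho$ if $n$ is odd. Over the disc $v(\xi-\xi_0)\geq\rho$ it has a reduction $\eta^2=\bar h$, where $\bar h$ has degree $n+1\geq3$ and at least two distinct roots.

No component of this reduction is contracted in the tail. Indeed, a rational component can occur in three ways.
\begin{itemize}
\item The polynomial $\bar h$ is a square. Then each component contains a point at infinity and at least two singular points.
\item It has one root of odd multiplicity. Then there is a point at infinity, and another root gives a singular point with two branches.
\item It has two roots of odd multiplicity. Then there are two points at infinity and, since $\deg\bar h\geq4$, a singular point.
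\end{itemize}
In each case there are at least three special points.

The root is not contracted either, and the nodes of $D_{\sigma_0}$ are self-intersections of the root. So the nodes joining the root to other components of the tail correspond to the one or two annuli above. Hence $v(q')\leq\rho$, and \eqref{eq:claim} follows from Lemma \ref{lem:divide}. The same lemma shows that, if there are two such nodes, their parameters differ by a unit.

\smallskip
\emph{Step 3: the divisor.} Let $\p\subset R$ be a minimal prime over $q'$, so that $\dim R/\p=N-1$. By \eqref{eq:claim}, the curve $F=0$ over the residue field of $\p$ has a point of type $\rA_n$. If $q\notin\p$, then $\p$ maps to a point of $Y$, and hence to a point of $\tilde Y$. This contradicts Step 1. Therefore $q\in\p$.

Let $E_n$ be the closure of the image of $\p$ in $Z$. By \eqref{eq:sigma} it lies over $\{0\}\times V^+$. Since $R$ is finite over $\widehat\OO_{Z,z}$, it has dimension $N-1$. So it is an irreducible component of the preimage of $\{0\}\times V^+$.

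As $q,q'\in\p$, all curves in $E_n$ have at least two nodes, and so their tails are singular. Modulo $\p$ we have $F=F_\sigma$, which gives (ii). In the situation of (iii), the root at $z$ is smooth of genus $\delta-\lfloor(n+1)/2\rfloor$. The parameters of all nodes on it lie in $\p$, so it persists as a component over $R/\p$. This gives (iii).

We have found a component with these properties which meets $Z_c$, for all $c$ in a dense subset of $V^\circ$. There are only finitely many components, so one of them meets $Z_c$ for a dense set of $c$. Being proper over $V$, it meets every $Z_c$.
\end{proof}

\section{Cusps of multiplicity three}\label{sec:three}

In this section we prove Theorem \ref{thm:cusps} (ii), Theorem \ref{thm:mixed} and Corollary \ref{cor:mixed}.

\subsection{Characteristic zero}

Let $p=0$. The case $a=2$ is well known: every smoothing is formally of the form $F_s=0$, and its tail is the stable reduction of the marked curve $\bar D_s$.

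Let $a=3$. By Proposition \ref{prop:dimension}, a component of $\T_k(C)$ other than $\Hc_{3,b}$ would consist of singular tails and have dimension at least $\tau-1$. So Theorem \ref{thm:cusps} (ii) is a consequence of the following bound.

\begin{proposition}\label{prop:trigonal}
The singular tails of a cusp of type $(3,b)$ form a set of dimension at most $\tau-2$.
\end{proposition}

We will bound the number of moduli of the branch points of the projection to the $x$-line. For integers $\alpha,\beta$ with $0\leq3\alpha<2\beta$, consider the separable polynomials
\[
4P^3+27Q^2,\qquad \deg P=\alpha,\quad Q\text{ monic of degree }\beta.
\]
Their roots, taken in any order and followed by $\infty$, define points of $M_{0,2\beta+1}$. Let $M(\alpha,\beta)\subset\Mb_{0,2\beta+1}$ be the closure of this set. The pairs $(P,Q)$ depend on $\alpha+\beta+1$ parameters, and the set of root configurations is stable under the affine group of the line. Therefore
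\begin{equation}\label{eq:Mab}
\dim M(\alpha,\beta)\leq\alpha+\beta-1.
\end{equation}

We work over the completion of an algebraic closure of $K$.

\begin{lemma}\label{lem:algebraize}
Let $A,B$ be analytic functions without common zeros on an open disc $E^+$, and let $E\subset E^+$ be a closed disc. Suppose that $A$, $B$ and $\Delta:=4A^3+27B^2$ have $\alpha$, $\beta$ and $2\beta$ zeros, all in $E$. Suppose also that $3\alpha<2\beta$ and that the zeros of $\Delta$ are simple. Then the configuration formed by the zeros of $\Delta$ and $\infty$ specializes to a point of $M(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Put $e:=2\beta-3\alpha$, and choose $x_0\in E$. On the annulus $E^+\setminus E$ we have
\[
A^3/B^2=\gamma(x-x_0)^{-e}(1+\varepsilon),
\]
with a constant $\gamma$ and $|\varepsilon|<1$. As $p=0$, we can extract an $e$th root. So $A^3/B^2=w^{-e}$, for a coordinate $w$ on the annulus.

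Glue a disc around $w=\infty$ to $E^+$ along this annulus. The result is a projective line, on which $A^3/B^2$ is a rational function. Its only zero or pole outside $E$ is a zero of order $e$ at $w=\infty$. In a global coordinate $X$ with its pole at this point, it equals $P(X)^3/Q(X)^2$, with $P,Q$ as above. The zeros of $\Delta$ become the roots of $4P^3+27Q^2$.

The function $X$ is analytic and injective on the disc $E^+$. Hence there is a constant $\lambda\neq0$ with
\[
\Big|\frac{X(x_1)-X(x_2)}{\lambda(x_1-x_2)}-1\Big|<1\qquad\text{for all }x_1\neq x_2\text{ in }E^+.
\]
So passing from $x$ to $X$ does not change the reduction of any cross-ratio of our configuration. These reductions determine its specialization in $\Mb_{0,2\beta+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trigonal}]
For a general member $f$ of the family $V$, the equations $f=f_y=f_{yy}=0$ have no solution. Indeed, if the other coefficients are fixed, each point of the curve $f_{yy}=0$ is a solution for only one value of $(s_{00},s_{01})$. By \S\ref{subsec:graph}, every tail comes from a smoothing whose generic fiber has this property.

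By Weierstrass preparation, such a smoothing is formally isomorphic to
\[
y^3+A(x)y+B(x)=0,\qquad A,B\in\OO_K[[x]],
\]
where $\ord\bar A>2b/3$ and $\ord\bar B=b$. It is a simply branched triple cover of the open unit disc. So $\Delta=4A^3+27B^2$ has $2b$ simple zeros $x_1,\dots,x_{2b}$ in this disc, and $A,B$ have no common zero. Let $\pi\in\Mb_{0,2b+1}(k)$ be the specialization of $(x_1,\dots,x_{2b},\infty)$.

The cover is tame. Hence the tail is the stabilization of an admissible triple cover of the marked curve $\pi$, totally ramified over $\infty$. The space of these admissible covers is finite over $\Mb_{0,2b+1}$ and maps to $\Mb_{\delta,1}$, see \cite[\S4]{HM}. If the tail is singular, then $\pi$ lies in the boundary. It therefore suffices to show that the boundary points $\pi$ which occur lie in a closed set of dimension at most $\tau-2$.

For a closed disc $E$ in the open unit disc, put $\theta(E):=|A|_E^3/|B|_E^2$, where $|\cdot|_E$ is the supremum norm. On the discs centered at a zero of $\Delta$, this is a continuous and piecewise monomial function of the radius. It equals $1$ for small radii, and it is $<1$ for radii close to $1$. So each zero of $\Delta$ lies in a largest closed disc with $\theta\geq1$. Let $E_1,\dots,E_r$ be the distinct discs obtained in this way. By maximality they are disjoint.

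Let $\alpha_i$ and $\beta_i$ be the numbers of zeros of $A$ and $B$ in $E_i$. On discs slightly larger than $E_i$, the function $\theta$ is $<1$, and is monomial of degree $3\alpha_i-2\beta_i$ in the radius. Hence $3\alpha_i<2\beta_i$, and $\Delta$ has $2\beta_i$ zeros in $E_i$. It follows that
\[
\sum_i\beta_i=b,\qquad \sum_i\alpha_i\leq\lfloor2b/3\rfloor=\tau-b.
\]
Moreover, Lemma \ref{lem:algebraize} applies to each $E_i$ and a slightly larger open disc.

If $r=1$, then $\pi\in M(\alpha_1,b)$. This variety has dimension at most $\tau-1$, so its intersection with the boundary has dimension at most $\tau-2$. If $r\geq2$, then $\pi$ is obtained by gluing points of the varieties $M(\alpha_i,\beta_i)$ to a point of $\Mb_{0,r+1}$. By \eqref{eq:Mab}, such points form a set of dimension at most
\[
(r-2)+\sum_{i=1}^r(\alpha_i+\beta_i-1)\leq\tau-2.
\]
There are finitely many possibilities for $r$ and the $(\alpha_i,\beta_i)$, so we are done.
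\end{proof}

\subsection{Proof of Theorem \ref{thm:mixed}}

We use a singularity which exists in characteristic $p$ but, by the next lemma, not in characteristic zero.

\begin{lemma}\label{lem:abc}
Let $a=3$ and $n\geq3$. If a curve $D_\sigma$ over a field of characteristic zero has a point of type $\rA_n$, then $n\leq\tau-1$.
\end{lemma}

\begin{proof}
Let $x_0$ be the $x$-coordinate of the point. If $A(x_0)=0$, the point is a node, an ordinary cusp, or of multiplicity three. So $A(x_0)B(x_0)\neq0$, and $\ord_{x_0}\Delta=n+1$. We have $\Omega\neq0$ because $3\deg A\neq2b$. Now \eqref{eq:wronskian} gives $n\leq\ord_{x_0}\Omega\leq\tau-1$.
\end{proof}

Let $p$ and $b$ be as in the theorem. Condition \ref{cond:root} holds by Lemma \ref{lem:cond}. By Proposition \ref{prop:dimension}, a general cusp has $\dim\T_k(C)=\tau-1$ and $\dim\T_{W(k)}(C)\leq\tau$. It remains to prove that $\dim\T_{W(k)}(C)\geq\tau$.

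Put $e:=p^2$, so that $e\geq25$ and $e\equiv1\pmod6$. Write
\[
b=m\cdot\frac{e+3}2+l,\qquad 2\leq l<2+\frac{e+3}2.
\]
We have $2e/(e+3)\geq25/14>5/3$ and $\tau\leq5b/3$. So for large $b$,
\[
m>l\qquad\text{and}\qquad n:=em-1>\tau.
\]
Let $P\in k[x]$ be a general monic polynomial of degree $l$, and put $Q:=x^m-P$. Then $P$ and $Q$ are separable, coprime, and nonzero at $0$. Choose $\lambda\in k$ with $4\lambda^3=27$, and set
\[
A:=\lambda P^{(e+2)/3}Q,\qquad B:=-PQ^{(e+3)/2}.
\]
Then $\deg B=b$, and $\deg A<2b/3$ because $l<m$. Since $e$ is a power of $p$,
\[
\Delta=27P^2Q^3(P^e+Q^e)=27P^2Q^3x^{em}.
\]
The curve $y^3+Ay+B=0$ is smooth over the roots of $P$, where $B$ has a simple zero. It has a node over each root of $Q$, where $A$ has a simple zero and $B$ a multiple zero. Over $x=0$ it has a point of type $\rA_n$, because $A(0)\neq0$.

By Lemma \ref{lem:normalform} this curve is isomorphic to some $D_\sigma$, $\sigma\neq0$. The orbit $\Sigma:=\GG_m\cdot\sigma$ satisfies \eqref{eq:super} for $\Lambda=W(k)$. Let $E_n\subset Z$ be given by Proposition \ref{prop:extra}. By part (ii) of that proposition and Lemma \ref{lem:abc}, the function field of $E_n$ has characteristic $p$. So $E_n$ is a $k$-variety of dimension $N-1=\tau+\dim V^\circ$. Its fibers over $V^\circ$ are nonempty, and hence have dimension at least $\tau$. This proves Theorem \ref{thm:mixed}.\qed

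\subsection{Proof of Corollary \ref{cor:mixed}}

We need the following case of Max Noether's theorem, which Hartshorne proved in all characteristics \cite[Theorem 2.1]{Har}. Let $X$ be an integral plane curve of degree $d\geq5$, and let $\mathcal F$ be a torsion-free sheaf of rank one on $X$, with $\deg\mathcal F<2d-3$ and $h^0(\mathcal F)\geq3$. Then $h^0(\mathcal F)=3$, and $\mathcal F$ contains $\OO_X(1)$.

Fix $b$ as in Theorem \ref{thm:mixed}, let $d>\delta+3$ be as in \S\ref{subsec:versal}, and let $c\in V^\circ(k)$ be general. Choose
\[
T\in\T_{W(k)}(C_c)\setminus\T_k(C_c).
\]
By \S\ref{subsec:graph}, the curve $\tilde X_c\cup T$ is the stable reduction of a smooth plane curve of degree $d$ in characteristic zero. Suppose that it is also the stable reduction of a smooth plane curve $X'$ over a valued field of characteristic $p$. Comparing genera shows that $X'$ has degree $d$.

The component $\tilde X_c$ defines a valuation on the function field of $X'$, with the same value group as $K$. We can therefore choose projective coordinates such that $1$, $x_1/x_0$ and $x_2/x_0$ reduce to linearly independent functions on $\tilde X_c$. They define a morphism $\phi:\tilde X_c\to\PP^2_k$. Its image lies in the special fiber of the corresponding plane model of $X'$, and $L:=\phi^*\OO(1)$ has degree at most $d$.

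The direct image of $L$ on $X_c$ has degree at most $d+\delta<2d-3$. By Noether's theorem, its global sections are those of $\OO_{X_c}(1)$. So $\phi$ is, up to a projective transformation, the normalization map of $X_c$. The special fiber of the plane model has degree $d$ and contains $X_c$, so it equals $X_c$. This model is then a smoothing of $C_c$ in equal characteristic with tail $T$, a contradiction.\qed

\section{Cusps of multiplicity at least four}\label{sec:four}

In this section $p=0$ and $\Lambda=k$, and we prove Theorem \ref{thm:cusps} (iii). Let us call an integer $n\geq2$ \emph{superabundant} if there is a family $\Sigma$ as in Proposition \ref{prop:extra} whose curves are smooth away from their point of type $\rA_n$. The theorem follows from the next three lemmas.

\begin{lemma}\label{lem:count}
Suppose that $\lfloor(n+1)/2\rfloor$ takes $r\geq1$ different values on superabundant integers $n$. Then $\T_k(C)$ is reducible for every cusp $C$ of type $(a,b)$, and has at least $r+1$ components for general $C$.
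\end{lemma}

\begin{proof}
For superabundant $n$ and any $c\in V^\circ(k)$, the set $E_n\cap Z_c$ has dimension at least $\tau-1$ and consists of singular tails. So it is not contained in the component $\Hc_{a,b}$.

By Proposition \ref{prop:extra} (iii) we obtain $r$ distinct varieties $E_n$. For general $c$ their fibers have pure dimension $\tau-1$, and the pairwise intersections of these fibers have smaller dimension. As $\dim Z_c=\tau-1$, they contain $r$ distinct components of $Z_c$ other than $\Hc_{a,b}$.
\end{proof}

\subsection{Multiplicity four}

\begin{lemma}\label{lem:four}
Let $a=4$. Then $2l-1$ is superabundant for each of the $\lfloor b/4\rfloor-1$ integers $l$ with $b+2-\lfloor b/4\rfloor\leq l\leq b$.
\end{lemma}

\begin{proof}
Consider the polynomials
\[
F=(y^2+P(x))^2-x^lQ(x),
\]
where $P(0)=0$, $\deg P\leq(b-1)/2$, and $Q$ is monic of degree $b-l$. They are of the form \eqref{eq:Cab}. Let $P$ and $Q$ be general.

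The functions $y$ and $U:=y^2+P$ are local coordinates at the origin. Give them the weights $1$ and $l>2$. Then the initial term of $x$ is a nonzero multiple of $y^2$. So the initial form of $F$ is $U^2-\lambda y^{2l}$ with $\lambda\neq0$, and the origin is of type $\rA_{2l-1}$.

We have $F_y=4yU$. A singular point on $U=0$ lies over a multiple root of $x^lQ$, and one on $y=0$ lies over a multiple root of $P^2-x^lQ$. In both cases the root is $0$; in the second case this follows from Bertini's theorem, applied to the pencil $\lambda P^2-x^lQ$. So the origin is the only singular point.

An element of $\U$ which maps one such polynomial to another fixes the origin and creates no term in $y^3$, so it is the identity. Our polynomials therefore give a family $\Sigma\subset S$ of dimension $(b-1)/2+b-l$. Since $\tau=(5b-1)/2-\lfloor b/4\rfloor$, we get
\[
\dim\Sigma+(2l-1)-\tau=l-b-1+\lfloor b/4\rfloor>0.\qedhere
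\]
\end{proof}

\subsection{Higher multiplicity}

\begin{lemma}\label{lem:five}
Let $a\geq5$ and $b\geq45$. Then $am-1$ is superabundant for every integer $m$ with
\[
0\leq\frac b2-m\leq\frac{b-20}{50}.
\]
There are at least $\lfloor(b+5)/50\rfloor$ such integers.
\end{lemma}

\begin{proof}
Consider the polynomials
\[
F=y^a-G(x)U(x,y)^2,\qquad U=x^m+\sum_{j\geq1,\ ai+bj<am}u_{ij}x^iy^j,
\]
where $G$ is monic of degree $b-2m$. They are of the form \eqref{eq:Cab}. Let $\kappa$ be the number of coefficients $u_{ij}$. Since $b<am$, one of them is $u_{01}$. Let $G$ and $U$ be general.

The functions $x$ and $U$ are local coordinates at the origin. Give them the weights $2$ and $am$. Then the initial term of $y$ is $-x^m/u_{01}$, and the initial form of $F$ is $\lambda x^{am}-G(0)U^2$ with $\lambda\neq0$. So the origin is of type $\rA_{am-1}$.

The other base points of the pencil $\lambda y^a-GU^2$ are given by $y=G(x)=0$, and all curves of this form are smooth there. By Bertini's theorem, for general $\lambda$ the origin is the only singular point. Rescaling $y$ brings this curve back into our family. Hence a general $F$ is singular only at the origin.

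Suppose that an element of $\U$ maps one such polynomial $F$ to another. It fixes the origin, so it has the form $y\leftarrow y+\gamma(x)$ with $\gamma(0)=0$. Moreover, $F(x,\gamma(x))$ must be divisible by $x^{2m}$. If $\gamma\neq0$ has order $e$, then $e<b/a<m$, and $F(x,\gamma(x))$ has order $2e<2m$. So $\gamma=0$. Since $F$ determines $(G,U)$ up to finitely many choices, we obtain a family $\Sigma\subset S$ of dimension $b-2m+\kappa$. We have to show that
\begin{equation}\label{eq:excess}
\varepsilon:=(a-2)m+b-1+\kappa-\tau>0.
\end{equation}

Write $m=b/2-\mu$, and put $J:=\lfloor(a-1)/2\rfloor$. We have
\[
\kappa\geq\sum_{j=1}^J\Big(m-\frac{jb}a\Big)=\frac{bJ(a-1-J)}{2a}-J\mu,
\qquad
\tau<\frac{(a+1)(b+1)}2-\frac ba-2.
\]
Set $\omega:=J(a-1-J)-a+2=\lfloor(a-3)^2/4\rfloor$. Using $a-2+J\leq(3a-5)/2$, we find
\[
\varepsilon>\frac{b\omega}{2a}-\frac{a-1}2-\frac{3a-5}2\,\mu
=\frac{3a-5}2\Big(\frac{b\omega}{a(3a-5)}-\frac{a-1}{3a-5}-\mu\Big).
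\]
For $a\geq5$ we have
\[
\frac{a-1}{3a-5}\leq\frac25,\qquad \frac{\omega}{a(3a-5)}\geq\frac1{50}.
\]
The second inequality is an equality for $a=5$, and follows from $\omega\geq(a-2)(a-4)/4$ for $a\geq6$. So $\varepsilon>0$ whenever $0\leq\mu\leq(b-20)/50$. The number of $\mu\in b/2+\ZZ$ in this interval is at least $\lfloor(b-20)/50+1/2\rfloor$.
\end{proof}

Different values of $l$, respectively $m$, give different values of $\lfloor(n+1)/2\rfloor$. This completes the proof of Theorem \ref{thm:cusps}.

\begin{remark}\label{rem:small}
The bound on $b$ was used only to ensure $b<am$ and \eqref{eq:excess}. For $(a,b,m)=(5,12,6)$ and $(7,8,4)$ one finds $\kappa=6$ and $\varepsilon=1$. So the cusps of type $(5,12)$ and $(7,8)$ also have a reducible variety of tails.
\end{remark}

\section{Universality}\label{sec:universal}

In this section we prove Theorem \ref{thm:universal}. The characteristic is arbitrary, and $d$ no longer has the meaning of \S\ref{subsec:versal}.

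\subsection{The graphs}

A simple matroid $M$ of rank three is a finite set with a collection of at least two subsets of size $\geq2$, called \emph{flats}, such that any two elements lie in exactly one flat. A \emph{realization} over $k$ is a family of distinct lines in $\PP^2_k$, indexed by $M$, such that three lines are concurrent if and only if their indices lie in a common flat.

By Mn\"ev's theorem in the form due to Lafforgue (\cite[Th\'eor\`eme I.14]{Laf}, see also \cite[\S5]{Car}), for every scheme $Y$ of finite type over $\ZZ$ there is such a matroid which is realizable over an infinite field $k$ if and only if $Y(k)\neq\emptyset$.

Let $n_0$ be its number of elements. We call a flat \emph{large} if it has at least three elements. We add \emph{free} elements, lying in no large flat, until the total number $d$ of elements satisfies
\begin{equation}\label{eq:d}
d\geq2n_0+5,\qquad d\geq\sum_{P\text{ large}}|P|.
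\end{equation}
This amounts to adding general lines, so it does not affect realizability. We denote the new matroid by $M=\{1,\dots,d\}$.

The graph $\Gamma$ has vertices $\ell_1,\dots,\ell_d$, and a vertex $(P,i)$ for each large flat $P$ and each $i\in P$. Its edges are the following.
\begin{itemize}
\item If $\{i,j\}$ is a flat, then $\ell_i$ is joined to $\ell_j$.
\item Each vertex $(P,i)$ is joined to $\ell_i$, and to $(P,j)$ for all $j\in P\setminus\{i\}$.
\end{itemize}
Contracting the edges between $\ell_i$ and $(P,i)$ gives the complete graph on $d$ vertices. So $\Gamma$ has genus $\binom{d-1}2$. The graph $\Gamma'$ is obtained by adding one vertex $o$, which is joined to every $\ell_i$ and carries $d+1$ legs.

We have to show that (b) and (c) are both equivalent to the realizability of $M$ over $k$.

\subsection{Ordinary multiple points}\label{subsec:ordinary}

Let $f\in\OO_K[[x,y]]$ be a smoothing of an ordinary $m$-fold point, $m\geq3$. Suppose that $\Pi^{-m}f(\Pi x,\Pi y)$ is integral, where $0\neq\Pi\in\m_K$. Its reduction defines a projective plane curve $D$ of degree $m$, the exceptional curve of the blow-up of $(\Pi,x,y)$. It meets the line at infinity in the $m$ distinct tangent directions. In particular, $D$ is reduced. At these points it meets the branches in nodes: in the chart with coordinates $u=y/x$, $r=x$, $r'=\Pi/x$ one can solve for $u$ by Hensel's lemma.

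\begin{lemma}\label{lem:ordinary}
After a translation, we can choose $\Pi$ such that $D$ is not a union of concurrent lines. For such a choice the following holds.
\begin{enumerate}
\item If one component of the tail carries all marked points, then $D$ is irreducible and birational to this component.
\item If no component of the tail carries two marked points, then $D$ is a union of $m$ lines, none of which is contracted in the tail.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_{ij}(\alpha,\beta)$ be the Taylor coefficients of $f$ at $(\alpha,\beta)$, and put
\[
t(\alpha,\beta):=\min_{i+j<m}\frac{v(f_{ij}(\alpha,\beta))}{m-i-j}.
\]
We consider this function on the closed polydisc $v(\alpha),v(\beta)\geq t(0,0)>0$. The $f_{ij}$ with $i+j<m$ have no common zero there, because the generic fiber is smooth. So each $f_{ij}$ is invertible on the rational subdomain where it realizes the minimum. By the maximum principle, applied to the functions $1/f_{ij}$, the function $t$ attains a maximum.

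Move a point of maximum to the origin, and choose $\Pi$ with $v(\Pi)=t(0,0)$. If $D$ were a union of lines through a point, this point would lie in the affine plane. For a lift $(\alpha_1,\beta_1)$ of it we would have $t(\Pi\alpha_1,\Pi\beta_1)>v(\Pi)$, a contradiction.

A component of $D$ of degree $e$ carries $e$ marked points, and meets the rest of $D$ if $e\leq2$. So it is contracted only if it is a line which meets the rest of $D$ in a single point. This point is not a node, and the marked point of the line moves onto its tail. If $D$ consists of lines, none is contracted, because they are not concurrent. This proves (ii). It also shows that some component of $D$ always survives, and that it does not acquire the marked points of any other component. This proves (i).
\end{proof}

\begin{proof}[Proof of (c) $\Rightarrow$ (a)]
Apply the lemma to a smoothing of $C$ whose tail has dual graph $\Gamma'$. By (i), the curve $D$ is irreducible and corresponds to $o$. There is no loop at $o$, and $\Gamma$ is connected. So $D$ has exactly one singular point. It has $d$ branches, and the dual graph of its tail is $\Gamma$, with one leg at each $\ell_i$. Its delta invariant is $\binom{d-1}2+d-1=\binom d2$. A plane singularity with $d$ branches and this delta invariant is an ordinary $d$-fold point.

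Apply the lemma to this point. By (ii) we obtain $d$ distinct lines, corresponding to the $\ell_i$. Their intersection points correspond to the edges between the $\ell_i$ and to the connected components of the graph obtained by deleting the $\ell_i$. So these lines realize $M$.
\end{proof}

\begin{proof}[Proof of (a) $\Rightarrow$ (b) and (a) $\Rightarrow$ (c)]
Take a realization of $M$, and a general affine chart. Let $\bar F\in k[x,y]$ be the product of the equations of the lines, and fix $0\neq\Pi\in\m_K$.

For each large flat $P$, choose a lift $z_P\in\OO_K^2$ of the corresponding point. Choose also a polynomial $h_P\in\OO_K[x,y]$ of degree $|P|$ whose reduction defines $|P|$ lines, no three concurrent, and has the tangent cone of $\bar F$ at this point as its leading form.

By \eqref{eq:d}, the jets of order $<|P|$ at the points $z_P$ impose independent conditions on polynomials of degree $\leq d$, over $k$ and hence over $\OO_K$. So $\bar F$ has a lift $F$ of degree $d$ with
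\begin{equation}\label{eq:jets}
\Pi^{-|P|}F\big(z_P+\Pi(x,y)\big)\equiv h_P\pmod{\m_K}\qquad\text{for all large }P.
\end{equation}
This depends only on $F$ modulo $\Pi^{d+1}$, so we may assume that $F$ defines a smooth projective curve over $K$. Blowing up at the points $z_P$, we obtain a stable model with dual graph $\Gamma$. This proves (b).

For (c), lift a polynomial equation of $C$ to a polynomial $f_0\in\OO_K[x,y]$ without terms of degree $\leq d$. After a linear change of coordinates, the tangent cone $\bar f_{d+1}$ of $C$ is coprime to the leading form $\bar F_d$ of $\bar F$. Put $\Pi_1:=\Pi^{d+1}$ and
\[
f:=f_0+\Pi^{d+1}\Pi_1^d\,F\Big(\frac{x}{\Pi\Pi_1},\frac{y}{\Pi\Pi_1}\Big).
\]
Then $f\equiv f_0\pmod{\m_K}$. The blow-up of $(\Pi,x,y)$ has exceptional curve $\bar f_{d+1}+\bar F_d=0$. This is an irreducible rational curve, whose only singularity is an ordinary $d$-fold point at the origin. Blowing up this point with parameter $\Pi_1$ gives an equation congruent to $F$ modulo $\Pi^{d+1}$. By \eqref{eq:jets}, the blow-ups at the points $z_P$ then produce a stable marked curve with dual graph $\Gamma'$. A sufficiently small general perturbation of $f$ makes the generic fiber smooth and changes none of these reductions.
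\end{proof}

\subsection{Recovering the plane model}

It remains to prove that (b) implies (a). Let $X\subset\PP^2_K$ be a smooth plane curve of degree $d$, whose stable model is defined over $\OO_K$ and has dual graph $\Gamma$. Let $v_i$ be the valuation of $K(X)$ corresponding to $\ell_i$. We will construct a plane model from the values taken by the majority of the $v_i$.

\begin{lemma}\label{lem:majority}
Let $h$ be a quotient of two nonzero linear forms. If the numbers $v_1(h),\dots,v_d(h)$ are arranged in increasing order, then all are equal, except possibly the first and the last.
\end{lemma}

\begin{proof}
Otherwise some real number $\gamma$, different from all $v_i(h)$, separates the $\ell_i$ into two sets of sizes $s$ and $d-s$, with $2\leq s\leq d/2$. The second set contains at least $d-s-n_0$ free elements. So the two sets are joined by at least $s(d-s-n_0)$ edges. By \eqref{eq:d} this number exceeds $d$ for $s=2$ and $s=d/2$, and hence, by concavity, for all $s$ in between.

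Regard $\Gamma$ as the skeleton of the Berkovich curve $X^{\rm an}$. Each of these edges has an interior point at which $v(h)$ takes the value $\gamma$ and is not locally constant. The valuation of the coordinate on $\PP^{1,\rm an}$ is locally constant outside the segment from $0$ to $\infty$. So $h$ maps all these points to the same point of this segment. This is impossible, since $h$ has degree at most $d$.
\end{proof}

Write $v_*(h)$ for the common value in the lemma. Fix a nonzero linear form $L_0$, and put $w(L):=v_*(L/L_0)$. For any three functions as in the lemma there is an index $i$ such that $v_i=v_*$ on all of them, because $d>6$. It follows that
\[
w(L+L')\geq\min(w(L),w(L')),\qquad v_*(L/L')=w(L)-w(L').
\]
So $w$ is an additive norm on the space of linear forms, with values in $v(K^\times)$. Since $K$ is complete and discretely valued, there is a basis $x_0,x_1,x_2$ with $w(\sum\lambda_jx_j)=\min v(\lambda_j)$. Let $\X_0\subset\PP^2_{\OO_K}$ be the corresponding plane model.

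Choose a semistable model $\X$ which dominates $\X_0$ and the stable model. Let $\phi:\X_k\to\PP^2_k$ be the induced map, and $C_i\subset\X_k$ the component corresponding to $\ell_i$. The degrees of $\phi^*\OO(1)$ on the components of $\X_k$ are nonnegative and add up to $d$.

\begin{lemma}\label{lem:oneline}
A line in $\PP^2_k$ contains $\phi(C_i)$ for at most one index $i$.
\end{lemma}

\begin{proof}
Let $L$ be a linear form over $\OO_K$ whose reduction defines the line. Let $L'$ be one whose reduction vanishes on no $\phi(C_i)$. Then $v_i(L/L')>0$ if and only if $\phi(C_i)$ lies in the line. Since $v_*(L/L')=w(L)-w(L')=0$, Lemma \ref{lem:majority} shows that this happens for at most one $i$.
\end{proof}

\begin{proof}[Proof of (b) $\Rightarrow$ (a)]
Any two points lie on a line. So by Lemma \ref{lem:oneline}, at most one $C_i$ is contracted by $\phi$. Suppose that $C_i$ is contracted. The other $C_j$ then account for at least $d-1$ of the total degree $d$. For each free $j\neq i$, the edge between $\ell_i$ and $\ell_j$ corresponds to a node or a chain of components of $\X_k$. For all but at most one such $j$, this chain is contracted and $C_j$ has degree one. Then the line $\phi(C_j)$ contains $\phi(C_i)$, contradicting the lemma.

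Hence each $C_i$ maps isomorphically onto a line, these lines are distinct, and all other components are contracted. For each flat $P$, the corresponding connected part of $\X_k$ maps to a point which lies on all lines $\phi(C_i)$ with $i\in P$. Two different flats containing $i$ are attached to $C_i$ at different points, so they map to different points. The lines $\phi(C_i)$ therefore realize $M$. This completes the proof of Theorem \ref{thm:universal}.
\end{proof}

\end{document}
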